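\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vt}{\operatorname{vert}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill\rule{2mm}{2mm}}

\begin{document}

\begin{center}
\textbf{\Large Acute angles, parity and the V\'azsonyi problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V\subset\bR^3$ be a set of $n\ge4$ points of diameter $1$, and let $\cB(V)$ be the intersection of the unit balls centered at these points. We give a short, self-contained proof of the following results of Kupitz, Martini and Perles, which extend the Gr\"unbaum--Heppes--Straszewicz theorem.
\begin{enumerate}
\item[a)] The set $V$ has at most $2n-2$ diameters, with equality iff $V$ is the vertex set of $\cB(V)$.
\item[b)] In the case of equality, the face complex of $\cB(V)$ has a fixed-point free involutory self-duality.
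\end{enumerate}
The proof rests on one inequality between inner products. It shows, by a sum of dihedral angles, that there are fewer than $2n$ diameters. It also yields the self-duality, which excludes $2n-1$ by parity. Neither planarity nor the face structure of general ball polytopes is needed.
\end{abstract}

\textbf{\small MSC Numbers:} 52C10, 52A30, 52B10

\section{Introduction}

By a \emph{configuration} we mean a finite non-empty set $V\subset\bR^3$ of diameter at most $1$. Let $e(V)$ be the number of its pairs at distance $1$, which we call \emph{diameters}, and let $e(3,n)$ be the largest value of $e(V)$ for $\#V=n$. A configuration of $n\ge4$ points with $e(V)=e(3,n)$ is \emph{extremal}. V\'azsonyi conjectured that $e(3,n)=2n-2$ for $n\ge4$ (see \cite{Er}). Gr\"unbaum \cite{Gr}, Heppes \cite{He} and Straszewicz \cite{St} proved this, and the result is known as the GHS-Theorem. Their example gives the lower bound.

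\textbf{Example 1.1:} Take the vertices $a,b,c,d$ of a regular tetrahedron with unit edges. The points at distance $1$ from both $a$ and $b$ form a circle through $c$ and $d$. Add $n-4$ points inside the short arc $cd$ of this circle. No chord of this arc is longer than $\|c-d\|=1$, so we get a configuration with $6+2(n-4)=2n-2$ diameters.

The original proofs of the upper bound apply Euler's formula to the \emph{ball polytope}
\[
\cB(V)=\{z\in\bR^3:\|z-v\|\le1\text{ for all }v\in V\}.
\]
Kupitz, Martini and Perles \cite{KMP} made this method rigorous in full detail and went further. They showed that $V$ is extremal iff it is tight and coincides with the vertex set of $\cB(V)$ \cite[Theorem 7.1]{KMP}, and that $\cB(V)$ is then strongly self-dual \cite[Theorems 8.1 and 9.1]{KMP}.\footnote{As noted in \cite{KMP}, the self-duality was partly anticipated by Sallee \cite{Sa}.} Their proof develops spindle convexity, spherical convexity and the cell structure of an arbitrary ball polytope, and then needs a separate study of distances between circular arcs.

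For the bound alone there are two other proofs. Swanepoel \cite{Sw} gives a short one, drawing a double cover of the diameter graph on the sphere and applying Euler's formula. Perlstein and Pinchasi \cite{PP} pass through generalized thrackles. These proofs avoid $\cB(V)$ and do not address the characterization or the self-duality. For those, later work such as \cite{Hy,Bo,Da} relies on \cite{KMP}.

The purpose of this paper is to prove all three statements together, by a shorter route. It has three steps.
\begin{enumerate}
\item Seen along a diameter $xy$, every other diameter at $x$ makes an acute angle with every other diameter at $y$. Summing angles gives $e(V)<2n$ (\S\,2).
\item If $V$ is the vertex set of $\cB(V)$, the same picture displays the edges of $\cB(V)$ in dual pairs (\S\,3). Hence $e(V)$ is even, and a rank count gives $e(V)\ge2n-2$ (\S\,4).
\item A vertex of $\cB(V)$ outside $V$ can be added to $V$, and it brings at least three new diameters. This reduces everything to the case treated in step 2 (\S\,5).
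\end{enumerate}
Thus the self-duality comes first, and the sharp bound is deduced from it. We use two outside facts: the angle sum of a convex spherical $k$-gon exceeds $(k-2)\pi$, and a $2$-sphere stays connected when finitely many points are removed.

\textbf{Notation:} For $z\in\cB(V)$ put $N(z)=\{v\in V:\|z-v\|=1\}$. Its elements are the \emph{neighbors} of $z$. Note that $V\subset\cB(V)$, and that $V\cup\{z\}$ is a configuration for every $z\in\cB(V)$. The midpoint of a diameter is at distance at most $\sqrt3/2$ from all points of $V$. So if $e(V)>0$, then the circumradius of $V$ is less than $1$ and $\cB(V)$ is a convex body. Such a set $V$ is \emph{tight} if $\cB(V\setminus\{v\})\ne\cB(V)$ for every $v\in V$.

\section{The view along a diameter}

Let $xy$ be a diameter of a configuration $V$, and put $u=y-x$. For $p\in\bR^3$ let $p'$ be the orthogonal projection of $p-x$ on the plane $u^\perp$. It is also the projection of $p-y$, so $x$ and $y$ play symmetric roles.

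\textbf{Lemma 2.1 (acute angles):}\footnote{This is essentially a special case of the observation in \cite{PP} that no two diameters are ``strongly avoiding''.} \emph{If $a\in N(x)\setminus\{y\}$ and $b\in N(y)\setminus\{x\}$, then $\ip{a'}{b'}>0$.}

\textbf{Proof:} We have
\[
2\ip{a-y}{b-x}=\|a-x\|^2+\|b-y\|^2-\|x-y\|^2-\|a-b\|^2=1-\|a-b\|^2\ge0.
\]
The unit vectors $a-x$ and $y-b$ differ from $u$, so $\ip{a-y}{u}<0<\ip{b-x}{u}$. Hence
\[
\ip{a'}{b'}=\ip{a-y}{b-x}-\ip{a-y}{u}\ip{b-x}{u}>0.
\]
\eop

For $x\in V$ let $K_x$ be the convex cone generated by the vectors $a-x$, $a\in N(x)$.

\textbf{Corollary 2.1:} \emph{Assume that each point of $V$ has at least two neighbors, and let $xy$ be a diameter. Then:}
\begin{enumerate}
\item[a)] \emph{The cone $K_x$ is pointed, and each of its generators spans an extreme ray.}
\item[b)] \emph{The vectors $a'$, $a\in N(x)\setminus\{y\}$, lie in an open half-plane and have distinct directions.}
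\item[c)] \emph{Some point of $\cB(V)$ has $x$ as its only neighbor, and $V$ is tight.}
\end{enumerate}

\textbf{Proof:} a) Choose $b\in N(y)\setminus\{x\}$. By Lemma 2.1 the linear form $\ip{\cdot}{b'}$ vanishes at $y-x$ and is positive at all other generators of $K_x$. There is such a form for each $y\in N(x)$, and a) follows.

b) The half-plane is $\ip{\cdot}{b'}>0$. Two equal directions would give three coplanar extreme rays of $K_x$, which is impossible.

c) Choose $a\in N(x)\setminus\{y\}$, and move $y$ slightly along the unit sphere about $x$ in the direction $a'$. The squared distance to any $b\in N(y)\setminus\{x\}$ has derivative $-2\ip{a'}{b'}<0$, and the distances to the points of $V\setminus N(y)$ stay below $1$. So we reach a point of $\cB(V)$ whose only neighbor is $x$. Pushing it slightly away from $x$ gives a point of $\cB(V\setminus\{x\})\setminus\cB(V)$. Since $x$ was arbitrary, $V$ is tight. \eop

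\textbf{Proposition 2.1 (angle count):} \emph{If $\#V=n$ and each point of $V$ has at least two neighbors, then $e(V)<2n$.}

\textbf{Proof:} For a diameter $xy$, let $\alpha(x,y)\in[0,\pi)$ be the opening angle of the planar cone generated by the vectors $a'$, $a\in N(x)\setminus\{y\}$. The vectors making an acute angle with all of these form an open cone of angle $\pi-\alpha(x,y)$. By Lemma 2.1 this open cone contains $b'$ for every $b\in N(y)\setminus\{x\}$. Therefore
\begin{equation}\label{edge}
\alpha(x,y)+\alpha(y,x)<\pi.
\end{equation}
Put $k=\#N(x)$. If $k\ge3$, then by Corollary 2.1 a) the cone $K_x$ meets the unit sphere in a convex spherical $k$-gon, whose angle at the vertex $y-x$ is $\alpha(x,y)$. Thus
\begin{equation}\label{vertex}
\sum_{y\in N(x)}\alpha(x,y)\ge(\#N(x)-2)\pi,
\end{equation}
and this is trivially true for $k=2$ as well. Summing (\ref{edge}) over all diameters and (\ref{vertex}) over all points gives $\pi e(V)>(2e(V)-2n)\pi$, that is, $e(V)<2n$. \eop

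\textbf{Remark 2.1:} These spherical polygons are the ones used by Swanepoel \cite{Sw}, whose main task is to determine how they and their antipodal copies intersect. Here their mutual position plays no role. For extremal $V$, Bogosel \cite{Bo} starts from the results of \cite{KMP}, tiles the sphere by these polygons, their antipodes and spherical rectangles, and computes areas from angles. Counting by spherical angle sums goes back to Legendre's proof of Euler's formula.

\section{The face structure of $\cB(V)$ for a closed set $V$}

The faces of $\cB(V)$ are defined as in \cite{KMP}.

\textbf{Definition 3.1 (faces):} The \emph{facets} are the sets $F_x=\{z\in\cB(V):\|z-x\|=1\}$, $x\in V$. Their union is the boundary of $\cB(V)$. The \emph{vertices} are the points of $\cB(V)$ with at least three neighbors, together with the points of $V$ with exactly two. They form the set $\vt\cB(V)$. For distinct $p,q\in V$, the closure of a connected component of $(F_p\cap F_q)\setminus\vt\cB(V)$ is an \emph{edge}, and we call $p,q$ its \emph{centers}. It lies on the circle $C_{pq}$ of all points at distance $1$ from $p$ and $q$. The \emph{face complex} consists of the vertices, edges and facets, together with $\emptyset$ and $\cB(V)$, ordered by inclusion.

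\textbf{Definition 3.2 (closed configuration):} We call $V$ \emph{closed} if $V=\vt\cB(V)$. Explicitly, this means:
\begin{enumerate}
\item[(A)] each point of $V$ has at least two neighbors;
\item[(B)] each point of $\cB(V)\setminus V$ has at most two neighbors.
\end{enumerate}

\textbf{Lemma 3.1:} \emph{Let $V$ be closed. Every edge is an arc shorter than a semicircle, with two endpoints in $V$. Its inner points are not in $V$, and their only neighbors are its two centers.}

\textbf{Proof:} By (B), a point of $(F_p\cap F_q)\setminus V$ is at distance less than $1$ from all points of $V\setminus\{p,q\}$. So this set is open in $C_{pq}$. Its relative boundary points lie in $F_p\cap F_q$, hence in $V$.

It remains to show that $\cB(V)$ contains no two opposite points $z,\bar z$ of $C_{pq}$. Suppose it does, and put $m=\frac12(p+q)$. For every $v\in V$ the parallelogram law gives
\[
1\ge\tfrac12\bigl(\|v-z\|^2+\|v-\bar z\|^2\bigr)=\|v-m\|^2+1-\|p-m\|^2,
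\]
so $\|v-m\|\le\|p-m\|\le\frac12$. Then the only possible neighbor of $v$ is $2m-v$, contrary to (A). \eop

Consequently an edge is determined by its endpoints and its centers. The only vertices it contains are its two endpoints, and the only facets containing it are those of its two centers.

Now let $xy$ be a diameter, and choose one of the two senses of rotation in the plane $(y-x)^\perp$. By Corollary 2.1 b), this sense orders the set $N(x)\setminus\{y\}$ linearly, by the directions of the projections. It orders $N(y)\setminus\{x\}$ in the same way. The opposite sense reverses both orders.

\textbf{Lemma 3.2 (first and last neighbors):}\footnote{Compare the description of the edges at a vertex in \cite[Lemma 6.4]{KMP}, and the cyclic orders of neighbors used in \cite{Da}.} \emph{Let $V$ be closed and let $xy$ be a diameter. Exactly two edges in $F_x$ end at $y$, one for each sense of rotation. The edge belonging to a given sense has endpoints $y,a$ and centers $x,b$, where $a$ is the first element of $N(x)\setminus\{y\}$ and $b$ is the last element of $N(y)\setminus\{x\}$.}

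\textbf{Proof:} Fix a sense, and let $b$ be the last element of $N(y)\setminus\{x\}$. Let $t\in(y-x)^\perp$ be the unit vector that a positive quarter turn carries to the direction of $b'$. Being orthogonal to $y-x$ and $y-b$, it is tangent to $C_{xb}$ at $y$. As $b$ is last, we have $\ip{t}{c'}>0$ for all $c\in N(y)\setminus\{x,b\}$. So when we leave $y$ along $C_{xb}$ in the direction $t$, the distances to these points $c$ drop below $1$, and we stay in $\cB(V)$ for a while. Thus an edge $E$ with centers $x,b$ leaves $y$ in the direction $t$. Its other endpoint $a$ lies in $N(x)\setminus\{y\}$.

We show that $a$ is first. Let $\theta(p)$ be the angle from $t$ to $p'$, so that $\theta(b)=\pi/2$. If $p\in F_x\setminus\{y\}$, then Lemma 2.1, applied to $V\cup\{p\}$, gives $0<\theta(p)<\pi$. As $p$ runs along $E$ from $y$ to $a$, the angle $\theta(p)$ varies continuously, from the limit $0$ to $\theta(a)$. If some $c\in N(x)\setminus\{y\}$ had $\theta(c)<\theta(a)$, then some inner point $p$ of $E$ would have $\theta(p)=\theta(c)$. This contradicts Corollary 2.1 b) for $V\cup\{p\}$, in which every point still has at least two neighbors.

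Conversely, take any edge in $F_x$ ending at $y$. Its second center $b$ lies in $N(y)\setminus\{x\}$, and it leaves $y$ in a direction $t$ orthogonal to $y-x$ and $b'$. Since the edge lies in $\cB(V)$, we have $\ip{t}{c'}\ge0$ for all $c\in N(y)\setminus\{x\}$. For exactly one sense, a positive quarter turn carries $t$ to the direction of $b'$. For that sense $b$ is last, and the edge is the one constructed above. So the edges in question correspond bijectively to the two senses. \eop

\section{The canonical self-duality and the number of diameters}

\textbf{Theorem 4.1 (strong self-duality):} \emph{Let $V$ be closed. For each edge $E$ there is a unique edge $\varphi(E)$ whose endpoints are the centers of $E$ and whose centers are the endpoints of $E$. Together with $\{x\}\leftrightarrow F_x$ and $\emptyset\leftrightarrow\cB(V)$, this defines an inclusion-reversing involution $\varphi$ of the face complex. It acts without fixed points on the barycentric subdivision of the boundary complex.}

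\textbf{Proof:} Let $E$ have endpoints $y,a$ and centers $x,b$. By Lemma 3.2 there is a sense of rotation about the diameter $xy$ for which $a$ is first and $b$ is last. For the opposite sense, $b$ is first and $a$ is last. Lemma 3.2, with $x$ and $y$ interchanged, now gives an edge with endpoints $x,b$ and centers $y,a$. It is unique by Lemma 3.1, and so $\varphi^2$ is the identity.

By Lemma 3.1 and Corollary 2.1 c), the only strict inclusions between proper faces are those of a vertex in an edge, an edge in a facet, and a vertex in a facet. They are reversed by $\varphi$, since
\[
y\in E\iff\varphi(E)\subset F_y,\qquad y\in F_x\iff x\in F_y.
\]
Finally, $x\notin F_x$, and $\varphi(E)\ne E$ because an endpoint of an edge is never one of its centers. So no chain of proper faces contains both a face and its image. The simplices of the barycentric subdivision are these chains, so each simplex is disjoint from its image. \eop

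\textbf{Corollary 4.1:} \emph{If $V$ is closed and $\#V=n$, then $e(V)$ is even and $e(V)\ge2n-2$.}

\textbf{Proof:} Count the triples $(y,E,x)$ in which $E$ is an edge, $y$ is an endpoint of $E$, and $x$ is a center of $E$. Each edge gives four triples. By Lemma 3.2, each diameter also gives four, two for each order of its ends. So $\cB(V)$ has exactly $e(V)$ edges. Since $\varphi$ pairs them off, $e(V)$ is even.

For the inequality we work in $\mathbb F_2^{\,e(V)}$, with coordinates indexed by the edges.\footnote{This is the familiar orthogonality of cuts and cycles in a graph, which gives the easy half of Euler's formula.} Let $s_x$ be the indicator vector of the edges ending at $x$, and $f_x$ that of the edges in $F_x$. The number of edges in $F_x$ ending at $y$ is $2$ or $0$, so the span of the $s_y$ is orthogonal to the span of the $f_x$. The permutation $\varphi$ of the coordinates carries $s_x$ to $f_x$, so both spans have the same dimension $r$. Hence $2r\le e(V)$.

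It suffices to show that $r\ge n-1$. Otherwise $\sum_{x\in U}f_x=0$ for some $U$ with $\emptyset\ne U\subsetneq V$, so no edge has exactly one center in $U$. Then the non-empty sets
\[
\bigcup_{x\in U}F_x\setminus V\qquad\text{and}\qquad\bigcup_{x\in V\setminus U}F_x\setminus V
\]
are disjoint. They cover $\operatorname{bd}\cB(V)\setminus V$ and are relatively closed in it. This is impossible, since $\operatorname{bd}\cB(V)$ is a topological $2$-sphere and $V$ is finite. \eop

\section{The extended GHS-Theorem}

\textbf{Theorem 5.1 (GHS-Theorem):} \emph{Every configuration $V$ of $n\ge1$ points satisfies $e(V)\le2n-2$. Hence $e(3,n)=2n-2$ for $n\ge4$.}

\textbf{Proof:} Suppose that $e(V)\ge2n-1$, with $n$ as small as possible. Then $n\ge2$, and each point of $V$ has at least three neighbors, since otherwise deleting it would leave a smaller counterexample. If some $z\in\cB(V)\setminus V$ had three or more neighbors, then $e(V\cup\{z\})\ge2(n+1)$, contrary to Proposition 2.1. So $V$ is closed, and $e(V)$ is even by Corollary 4.1. Thus $e(V)\ge2n$, again contrary to Proposition 2.1. The last assertion follows by Example 1.1. \eop

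\textbf{Theorem 5.2 (extended GHS-Theorem):} \emph{For a set $V\subset\bR^3$ of $n\ge4$ points with diameter $1$, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$V$ is extremal;}
\item[(ii)] $e(V)=2n-2$;
\item[(iii)] \emph{$V$ is tight and $V=\vt\cB(V)$.}
\end{enumerate}
\emph{When they hold, $\cB(V)$ has the strong self-duality described in Theorem 4.1.}

\textbf{Proof:} Theorem 5.1 gives (i) $\Leftrightarrow$ (ii).

Assume (ii). Deleting a point with at most one neighbor would leave $n-1$ points with at least $2n-3$ diameters. Adding a point of $\cB(V)\setminus V$ with at least three neighbors would give $n+1$ points with at least $2n+1$ diameters. Both are excluded by Theorem 5.1. So (A) and (B) hold, and $V$ is tight by Corollary 2.1 c). This is (iii).

Assume (iii). Then $V$ is closed, so $e(V)\ge2n-2$ by Corollary 4.1, and Theorem 5.1 gives (ii). As $V$ is closed, Theorem 4.1 applies to it. \eop

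\textbf{Remark 5.1:} The proof shows that tightness may be omitted from (iii). Lemma 3.1 also recovers the fact that all edges of $\cB(V)$ are short arcs when $V$ is extremal \cite[Corollary 7.2]{KMP}.

\begin{thebibliography}{99}

\bibitem{Bo} B. Bogosel, Volume computation for Meissner polyhedra and applications, arXiv:2310.17672.

\bibitem{Da} G. Dam\'asdi, Geometric realizations with strong self-duality, Part II: Diameter graphs, Reuleaux polyhedra, and thrackles, arXiv:2610.06340.

\bibitem{Er} P. Erd\H{o}s, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} \textbf{53} (1946), 248--250.

\bibitem{Gr} B. Gr\"unbaum, A proof of V\'azsonyi's conjecture, \emph{Bull. Res. Council Israel Sect. A} \textbf{6} (1956), 77--78.

\bibitem{He} A. Heppes, Beweis einer Vermutung von A. V\'azsonyi, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{7} (1956), 463--466.

\bibitem{Hy} R. Hynd, The density of Meissner polyhedra, arXiv:2304.04035.

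\bibitem{KMP} Y. S. Kupitz, H. Martini and M. A. Perles, Ball polytopes and the V\'azsonyi problem, \emph{Acta Math. Hungar.} \textbf{126} (2010), 99--163; arXiv:0905.1528.

\bibitem{PP} A. Perlstein and R. Pinchasi, Generalized thrackles and geometric graphs in $\bR^3$ with no pair of strongly avoiding edges, \emph{Graphs Combin.} \textbf{24} (2008), 373--389.

\bibitem{Sa} G. T. Sallee, Reuleaux polytopes, \emph{Mathematika} \textbf{17} (1970), 315--323.

\bibitem{St} S. Straszewicz, Sur un probl\`eme g\'eom\'etrique de P. Erd\H{o}s, \emph{Bull. Acad. Polon. Sci. Cl. III} \textbf{5} (1957), 39--40.

\bibitem{Sw} K. J. Swanepoel, A new proof of V\'azsonyi's conjecture, \emph{J. Combin. Theory Ser. A} \textbf{115} (2008), 888--892.

\end{thebibliography}

\end{document}
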